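# M Theory on $AdS_4\times S^7/Z_k$ and Superconformal Field Theories at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the protected operators of $N$ M2 branes in flat space and at an $R^8/Z_k$ singularity, starting from the localization formula for their superconformal index and without assuming the duality with M theory. We prove that for every $k$ the large $N$ index, with all fugacities and monopole sectors included, equals the index of the Kaluza-Klein modes on $AdS_4\times S^7/Z_k$. We then prove the conjecture that the first finite $N$ correction is the index of a wrapped M5 brane. In flat space the corrected formula is exact through degree $2N+5$, and we find the next term in closed form for all $N$. For $k\ge2$ the Kaluza-Klein answer is exact through degree $2N+1$, and we again find the next term.

## 1. Introduction

The duality of [1] predicts the protected operators of a brane theory from the Kaluza-Klein (KK) modes of its near horizon geometry. Aharony, Oz and Yin [2] used it to list the chiral operators of the M2 and M5 brane theories. For $N$ M2 branes they found one multiplet for each symmetric traceless tensor of $SO(8)$, of rank $\ell$ and dimension $\ell/2$, with $\ell$ even at an $R^8/Z_2$ singularity. This list assumes the duality and applies at $N=\infty$. How M theory ends the tower at $\ell=N$ was left open.

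The theory at $R^8/Z_k$ is now known to be the $U(N)_k\times U(N)_{-k}$ ABJM theory [3], whose index is a sum of matrix integrals over magnetic fluxes [4]. At large $N$ it was matched with the KK index [5] at zero flux [6], and in low flux sectors or to finite orders [4]. The end of the tower is attributed to giant gravitons [7]. Arai, Fujiwara, Imamura, Mori and Yokoyama [8] conjectured a formula for the correction due to one wrapped M5 brane (see also [9]). They tested it for $N\le3$, and observed without explanation that for $k=1$ it first fails in degree $2N+6$.

Such expansions have been derived in limits where some fugacities vanish [10, 11, 13]. For the full index, it was proposed in [12] that the M5 brane terms are residues of the grand canonical index. Okazaki [13] conjectured a formula for this function at $k=1$ in terms of Donaldson-Thomas theory on $C^3$, and tested it order by order. Related proposals for the M5 brane index appear in [14], and a large $k$ limit of the monopole sectors is studied in [15]. To our knowledge, neither the large $N$ equality nor the formula of [8] has been proved for the full ABJM index.

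In this paper we prove both statements for all $k$ and $N$, and compute the first term that the formula of [8] misses. Section 2 reviews the two sides and states the results. In section 3 we bound the grand canonical index and locate its first poles. In section 4 we reduce their residues to integrals associated with the conifold quiver, and in section 5 we evaluate these integrals. Section 6 contains a discussion.

## 2. The Index/$AdS$ correspondence

Let $x_1,\dots,x_4$ be the fugacities of the four transverse complex planes, and let $q=x_1x_2x_3x_4$. A state of dimension $\Delta$ and spin $J$ contributes a monomial of degree $2(\Delta+J)$. We expand everything by total degree, allowing homogeneous rational functions and square roots as terms. We write $O(x^n)$ for terms of degree at least $n$, and call a sum convergent if the degrees of its terms tend to infinity. For monomials $M$ we set ${\rm PE}[\sum n_MM]=\prod(1-M)^{-n_M}$. The coefficient of $z^n$ is denoted by $[z^n]$.

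The fluxes take values $m=b/k$ with $b\in\beta+kZ$. The ABJM theory has $\beta=0$, and the other $\beta\in Z_k$ are the baryonic sectors of [8]. Let $N_b$ and $\tilde N_b$ be the numbers of fluxes equal to $b/k$ at the two gauge nodes. We call this set of fluxes the block $b$. Its holonomies are $U_b\in U(N_b)$ and $V_b\in U(\tilde N_b)$. We put $P_{b,1}={\rm tr}\,U_b$ and $P_{b,2}={\rm tr}\,V_b$, with a bar for the trace of the inverse. Define

$$f^+=\frac{x_1+x_2-q/x_3-q/x_4}{1-q},\qquad f^-=\frac{x_3+x_4-q/x_1-q/x_2}{1-q},$$

$$K=\begin{pmatrix}1&-f^+\\-f^-&1\end{pmatrix},\qquad f_{b\sigma,b'\sigma'}=\delta_{bb'}\delta_{\sigma\sigma'}-q^{|b-b'|/2k}K_{\sigma\sigma'}.\tag{2.1}$$

With $\alpha=(b,\sigma)$ and Haar measures, the formula of [4] gives the generating function

$$\Xi=\sum_{\sum N_b=\sum\tilde N_b}q^{\frac12\sum_bh_b^2}\int\prod_b\left[dU_b\,dV_b\;\mu_b^{\frac{N_b+\tilde N_b}2}\Big(\frac{\det V_b}{\det U_b}\Big)^{b}\right]{\rm PE}\Big[\sum_{\alpha,\alpha'}f_{\alpha\alpha'}P_\alpha\bar P_{\alpha'}\Big].\tag{2.2}$$

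Here $h_b=\sum_{b'\ge b}(N_{b'}-\tilde N_{b'})$. Counting the pairs of fluxes separated by each gap shows that $\sum h_b^2$ is the usual zero point energy $\sum_{i,j}|m_i-\tilde m_j|-\sum_{i<j}(|m_i-m_j|+|\tilde m_i-\tilde m_j|)$. When all $\mu_b=\mu$ we have $\Xi=\sum_N\mu^N{\cal I}_N$, and we take this as the definition of the index ${\cal I}_N$.

On the $AdS$ side, the single particle index of the KK modes on $S^7$, including the singleton, is [5]

$$i_{KK}=\frac{\prod_a(1-q/x_a)}{(1-q)^2\prod_a(1-x_a)}-\frac{1-q+q^2}{(1-q)^2}.\tag{2.3}$$

An M5 brane on the $S^5$ where the first coordinate vanishes has single particle index [8]

$$i_1=\frac{x_1^{-1}-x_2x_3-x_2x_4-x_3x_4+x_2x_3x_4+q}{(1-x_2)(1-x_3)(1-x_4)},\tag{2.4}$$

and $i_2,i_3,i_4$ follow by permutation. Give $x_1,x_2$ charge $+1$ and $x_3,x_4$ charge $-1$, and let $i^{(n)}$ be the charge $n$ part of $i$. The orbifold projection gives

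$${\cal I}_{KK}={\rm PE}\Big[\sum_{j\in Z}i_{KK}^{(jk)}\Big],\qquad {\cal F}_a={\rm PE}\Big[\sum_{j\in Z}i_a^{(jk)}\Big].\tag{2.5}$$

Finally, define polynomials $g_n$ of degree $2n$ by

$$\sum_{n\ge0}g_n\mu^n=\frac{1+q\mu^2}{\prod(1-\mu x_ax_{a'})}.\tag{2.6}$$

The product runs over the quadratic monomials whose charge is divisible by $k$. There are ten of these for $k=1,2$ and four for $k\ge3$.

**Theorem.** For every $N\ge0$ and $\beta=0$,

$${\cal I}_N={\cal I}_{KK}\Big(1+\sum_{a=1}^4x_a^N{\cal F}_a\Big)-\frac{g_{N+5}}{q}+O(x^{2N+7}),\qquad k=1,\tag{2.7}$$

$${\cal I}_N={\cal I}_{KK}-g_{N+1}+O(x^{2N+3}),\qquad k\ge2.\tag{2.8}$$

For $\beta\ne0$,

$${\cal I}_N={\cal I}_{KK}\sum_{a}x_a^N{\cal F}_a+O(x^{2N+\nu}),\tag{2.9}$$

where the sum is over the $x_a$ of charge $\beta$ modulo $k$, and $\nu$ is their number.

The $g_n$ have positive coefficients, so the thresholds $2N+6$ in (2.7) and $2N+2$ in (2.8) are sharp for every $N$.

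We will need the charge components of (2.3) and (2.4). Let

$$\phi_3(t_1,t_2,t_3)=\frac1{1-q}\prod_{i=1}^3\frac{1-q/t_i}{1-t_i},\qquad\phi_2(t_1,t_2)=\frac{(q-t_1)(q-t_2)}{q(1-t_1)(1-t_2)}.\tag{2.10}$$

Multiply each $x_a$ by $\lambda^{\pm1}$ according to its charge. Both $1+i_{KK}$ and $i_1$ are then regular at $\lambda=0$ and vanish at $\lambda=\infty$. Partial fractions in $\lambda$ give

$$\begin{aligned}i_{KK}^{(n)}+\delta_{n,0}&=x_1^n\,\phi_3(x_2/x_1,x_1x_3,x_1x_4)+(1\leftrightarrow2),&&n\ge0,\\ i_1^{(n)}&=x_2^n\,\phi_2(x_2x_3,x_2x_4),&&n\ge0,\\ i_1^{(-n)}&=x_3^n\,\phi_2(x_2x_3,x_4/x_3)+(3\leftrightarrow4),&&n\ge1.\end{aligned}\tag{2.11}$$

The exchange $(x_1,x_2)\leftrightarrow(x_3,x_4)$ takes $i_{KK}^{(n)}$ to $i_{KK}^{(-n)}$.

## 3. The Grand Canonical Index

Consider the series $G=\Xi\prod_{b\in\beta+kZ}D_b(\mu_b)$, where

$$D_0=1-\mu,\qquad D_1=(1-\mu x_1)(1-\mu x_2),\qquad D_{-1}=(1-\mu x_3)(1-\mu x_4),$$

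and $D_b=1$ otherwise. In this section we show that

$$\Big[\prod_b\mu_b^{n_b}\Big]\,G=O\big(x^{2\sum n_b}\big),\tag{3.1}$$

and for $\beta=0$ we find the terms that saturate this bound.

We first decouple the integrals by a Gaussian transform, as was done for a single unitary matrix in [16]. Introduce alphabets $X_\alpha,\bar X_\alpha$, and a Wick average whose only contractions of power sums are

$$\langle p_n(X_\alpha)\,p_n(\bar X_{\alpha'})\rangle=n\,f_{\alpha\alpha'}(x^n).$$

For $c\ge0$, the Cauchy identity and the orthogonality of Schur functions give

$$\tau^c_N\equiv\int_{U(N)}dU\,(\det U)^{-c}\,{\rm PE}[XP+\bar X\bar P]=\sum_{\ell(\lambda)\le N}s_{\lambda+(c^N)}(X)\,s_\lambda(\bar X).\tag{3.2}$$

Changing the sign of $c$ exchanges $X$ and $\bar X$, and we set $\tau^c_N=0$ for $N<0$. Fixing the $h_b$ fixes the differences $d_b=N_b-\tilde N_b=h_b-h_{b+k}$, so

$$\Xi=\sum_hq^{\frac12\sum h_b^2}\Big\langle\prod_b\Phi_b\Big\rangle,\qquad\Phi_b=\sum_{N-\tilde N=d_b}\mu_b^{\frac{N+\tilde N}2}\,\tau^b_N(X_{b,1},\bar X_{b,1})\,\tau^{-b}_{\tilde N}(X_{b,2},\bar X_{b,2}).\tag{3.3}$$

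Within one block we drop the label $b$ and call the two factors $\tau_N$ and $\tilde\tau_{\tilde N}$.

To estimate (3.3) we use an auxiliary grade. A monomial in $x$ has grade equal to its degree, each $\mu_b$ has grade $-2$, and $p_n(X)$ has grade $n\,\omega(X)$ for numbers $\omega$ of our choice. If

$$\omega(X_\alpha)+\omega(\bar X_{\alpha'})\le\text{lowest degree in }f_{\alpha\alpha'},\tag{3.4}$$

then the corresponding contraction cannot lower the grade. It raises the grade if the inequality is strict. The claim (3.1) says that $G$ has grade at least zero. We split each $D_b\Phi_b$ into pieces and choose the $\omega$ separately for each product of pieces.

For $|b|\ge2$ take all $\omega=\frac12$. Since $\tau_N$ has order at least $|b|N$ in the alphabets, the grade is at least $(\frac{|b|}2-1)(N+\tilde N)\ge0$.

For $b=0$, multiplying by $1-\mu$ replaces $\tau_N\tilde\tau_{\tilde N}$ by

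$$(\tau_N-\tau_{N-1})\tilde\tau_{\tilde N}+\tau_{N-1}(\tilde\tau_{\tilde N}-\tilde\tau_{\tilde N-1}).$$

The first difference has order at least $2N$. Taking $\omega=1$ at node 1 and $\omega=0$ at node 2 gives the first piece grade at least $d$. With the nodes exchanged, the second piece has grade at least $-d$.

For $b=1$ we compare $\tau_N$ with

$$\sigma_N=(-1)^N[z^N]\,{\rm PE}[X\bar X-zX+\bar X/z],\qquad N\in Z.\tag{3.5}$$

By Bernstein's formula, the coefficient of $s_\lambda(\bar X)$ in $\sigma_N$ is the Jacobi-Trudi determinant $\det e_{\gamma_i-i+j}(X)$ with $\gamma=(N,\lambda'_1,\lambda'_2,\dots)$. This equals $s_{\lambda+(1^N)}$ for $\ell(\lambda)\le N$, and it has two equal rows for $\ell(\lambda)=N+1$. Also, $\tau_N$ and $\sigma_N$ have order at least $|N|$. Hence $\tau_N-\sigma_N$ has order at least $\max(3N+4,|N|)\ge(5N+7)/2$. Now write

$$\tau\tilde\tau=(\tau-\sigma)\tilde\tau+\sigma(\tilde\tau-\tilde\sigma)+\sigma\tilde\sigma.\tag{3.6}$$

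In the first piece take $\omega=\frac23$ at node 1 and $\omega=\frac13$ at node 2. As $D_1$ has grade at least $-2$, the total grade is at least

$$\tfrac13(5N+7)+\tfrac13\tilde N-(N+\tilde N)-2=\tfrac13+\tfrac23d.$$

With the nodes exchanged, the second piece has grade at least $\frac13-\frac23d$.

In the third piece we first perform the contractions of $X_1$ with $\bar X_2$ that use the terms $x_1+x_2$ of $f^+$. The rest of this contraction starts in degree 3. The exponents in (3.5) are linear in $X_1$ and $\bar X_2$, so the result is $(-1)^d[z^Nw^{\tilde N}]\,{\rm PE}[(x_1+x_2)zw+{\cal E}]$, with

$${\cal E}=X_1\bar X_1+X_2\bar X_2-zX_1-w\bar X_2+\frac{\bar X_1}z+\frac{X_2}w+(x_1+x_2)(\bar X_1X_2-zX_2-w\bar X_1).$$

Multiplication by $D_1(\mu)$ cancels ${\rm PE}[(x_1+x_2)zw]$. Assign the grades

$$(z,\,w;\ X_1,\,\bar X_2;\ \bar X_1,\,X_2)\ \to\ \left(-\tfrac34,\,-\tfrac54;\ \tfrac78,\,\tfrac{11}8;\ \tfrac12,\,\tfrac12\right).\tag{3.7}$$

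If the product contains the second piece of the block $b=0$, we exchange the two values within each pair. Every term of $\cal E$ has positive grade. The third piece therefore has grade at least $-|d|/4$, and for $d=0$ its only term of grade zero is $1$. The block $b=-1$ is treated in the same way, with $X\leftrightarrow\bar X$ and $x_{1,2}\leftrightarrow x_{3,4}$.

We now check (3.4). It holds within each block. A contraction between different blocks has degree at least 2 at the same node and at least 3 between different nodes. The corresponding sums of $\omega$ are at most $\frac{15}8$ and $\frac{19}8$, apart from the pair $b=1$, $b'=-1$, for which they are at most $\frac{11}4$. This pair occurs only for $k=1$, where its contractions have degree at least 4, and for $(k,\beta)=(2,1)$. In that last case we replace (3.7) by $(-1,-1;1,1;\frac12,\frac12)$, which satisfies (3.4) and gives the third piece grade at least zero. In every other case (3.4) is strict between different blocks.

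Each $h_b$ enters two of the differences $d$, and at most one of them belongs to $b=0$. The pieces thus have total grade at least $-\frac53\sum|h_b|$, while the zero point energy has grade $2\sum h_b^2$. This proves (3.1).

For $\beta=0$ the same argument shows that terms of grade zero have $h=0$ and no contractions between blocks. They therefore factorize over the blocks. The blocks $b=\pm1$ and $|b|\ge3$ contribute $1$.

For $b=2$ the coefficient of $\mu^N$ counts the $SL(N)\times SL(N)$ invariants of degree $2N$ of two matrices $A_1,A_2$. The ring of invariants is freely generated by the coefficients of $\det(A_1+\lambda A_2)$ [17]. We obtain the character of ${\rm Sym}^2{\rm Sym}^NC^2\cong{\rm Sym}^N{\rm Sym}^2C^2$. This block thus gives the factors of (2.6) with $x_1^2,x_1x_2,x_2^2$, and the block $b=-2$ gives those with $x_3^2,x_3x_4,x_4^2$.

For $b=0$ we have, in terms of the Kronecker product of Schur functions,

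$$(1-\mu)\langle\Phi_0\rangle=\sum_{|\lambda|=|\rho|}\mu^{\max(\ell(\lambda),\ell(\rho))}\,(s_\lambda*s_\rho)[f^+]\;(s_\lambda*s_\rho)[f^-].$$

Grade zero requires $\lambda$ or $\rho$ to be a single column, and $s_{(1^n)}*s_\rho=s_{\rho'}$. These terms sum to

$$2\sum_\rho\mu^{|\rho|}s_\rho(x_1,x_2)s_\rho(x_3,x_4)-\sum_n\mu^ns_{(n)}(x_1,x_2)s_{(n)}(x_3,x_4)=\frac{2-(1-q\mu^2)}{\prod_{a\le2<a'}(1-\mu x_ax_{a'})}.$$

Setting all $\mu_b=\mu$ and multiplying the blocks, we find

$$[\mu^n]\,G=g_n+O(x^{2n+1}),\qquad\beta=0.\tag{3.8}$$

Now write $\prod_bD_b(\mu)=\prod_r(1-r\mu)$, where each $r$ is $1$ or one of the $x_a$. By (3.1), $G$ converges at $\mu=1/r$, so $C_r=(1-r\mu)\,\Xi\,|_{\mu=1/r}$ is well defined. The expansions of $1/(1-r\mu)$ at zero and at infinity differ by $\sum_{j\in Z}(r\mu)^j$. Partial fractions then give the exact formula

$${\cal I}_N=\sum_rC_r\,r^N+[\mu^N]\left(G(\mu)\prod_r\Big(-\sum_{j\ge1}(r\mu)^{-j}\Big)\right).\tag{3.9}$$

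The leading part of the last term has all $j=1$, since raising any $j$ raises the bound on the degree. Using (3.1) and (3.8) we obtain the terms $-g_{N+5}/q$ and $-g_{N+1}$ and the error estimates of (2.7)–(2.9). It remains to prove

$$C_1={\cal I}_{KK},\qquad C_{x_a}={\cal I}_{KK}\,{\cal F}_a.\tag{3.10}$$

## 4. Monopole Sectors at Large $N$

Consider the two residues with $r=1$ and $r=x_1$, which come from the blocks $b_0=0$ and $b_0=1$. The others follow from the symmetries of (2.2). These are $x_1\leftrightarrow x_2$, and the exchange of the nodes combined with $b\to-b$ and $x_{1,2}\leftrightarrow x_{3,4}$.

Label the blocks by $j=(b-b_0)/k$ and set $\mu_b=\mu y^{|j|}$. At each order in $y$ the blocks with $j\ne0$ have finitely many configurations, so we can compute the residue $C_r(y)$ order by order. We will set $y=1$ at the end.

For $r=1$, the sum $(1-\mu)\Phi_0$ telescopes at $\mu=1$ to ${\rm PE}[X_1\bar X_1+X_2\bar X_2]$. For $r=x_1$, the averages of the first two pieces of (3.6) have degree at least $2N$ for $N\to\infty$ and $|N|$ for $N\to-\infty$, up to constants. Their sums converge at $\mu=1/x_1$ and do not contribute to the residue. In the third piece we put $z=\mu^{1/2}\xi$ and $w=\mu^{1/2}/\xi$. The sum over $N-\tilde N=d$ then becomes $(-1)^d[\xi^d]$.

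Now ${\rm PE}[X\bar X]$ is the Gaussian average of ${\rm PE}[XP+\bar X\bar P]$ with weight ${\rm PE}[-P\bar P]$. The traces of the block $b_0$ can therefore be replaced by a Gaussian row vector $P$ and column vector $\bar P$, with weight ${\rm PE}[-(P-\eta)(\bar P-\bar\eta)]$. For $r=1$ we have $\eta=\bar\eta=0$. For $r=x_1$, (3.5) gives $\eta=(-z,1/w)$ and $\bar\eta=(1/z,-w)^T$.

Let $S=\sum_{j\ne0}q^{|j|/2}P_j$. The exponent for this block is

$$-PK\bar P+P(\bar\eta-K\bar S)+(\eta-SK)\bar P-\eta\bar\eta,$$

and completing the square gives

$$\prod_{n\ge1}\frac1{\det K(x^n)}\;{\rm PE}\big[\eta(K^{-1}-1)\bar\eta-\eta\bar S-S\bar\eta+SK\bar S\big].\tag{4.1}$$

We have $\det K=\prod_{a\le2<a'}(1-x_ax_{a'})/(1-q)^2$. Also, $\phi_3=1+\sum_i\frac{t_i}{1-t_i}-\frac q{1-q}$ when $t_1t_2t_3=q$. By (2.11) the prefactor in (4.1) is thus ${\rm PE}[i_{KK}^{(0)}]$, as found in [6]. For $r=x_1$,

$$\eta(K^{-1}-1)\bar\eta=\frac{\mu f^++f^-/\mu-2f^+f^-}{\det K}\ \xrightarrow{\ \mu=1/x_1\ }\ 2-\frac{(1-q)(1-x_2/x_1)}{(1-x_2x_3)(1-x_2x_4)}=1+i_1^{(0)}.$$

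The term $1$ is the monomial $\mu x_1$, which produces the pole.

The term $SK\bar S$ cancels the coupling between $j>0$ and $j<0$. For $r=1$ this is the factorization of [4]. To write each factor, define

$$\gamma_{jj'}=q^{|j-j'|/2}-q^{(j+j')/2},\qquad n=\sum_{j\ge1}jN_j,\qquad n_c=\sum_{j\ge c}N_j,$$

and similarly $\tilde n$ and $\tilde n_c$. For $\kappa=\pm k$ let

$$H_\kappa=\sum_{N_j,\tilde N_j}y^{\frac{n+\tilde n}2}q^{\frac12\sum_{c\ge1}(n_c-\tilde n_c)^2}\int\prod_{j\ge1}dU_j\,dV_j\Big(\frac{\det V_j}{\det U_j}\Big)^{\kappa j}{\rm PE}\Big[\sum_{j,j'\ge1}P_j(\delta_{jj'}-\gamma_{jj'}K)\bar P_{j'}\Big].\tag{4.2}$$

The integral over the overall phase forces $n=\tilde n$ here. Let $H'_\kappa$ be the same sum with the insertion

$$\prod_{j\ge1}(-z)^{N_j}(-w)^{\tilde N_j}\frac{\det V_j}{\det U_j}\,{\rm PE}\Big[q^{j/2}\Big(z\bar P_{j,1}-\frac{P_{j,1}}z+wP_{j,2}-\frac{\bar P_{j,2}}w\Big)\Big],\qquad zw=\frac1{x_1}.\tag{4.3}$$

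The powers of $-z$ and $-w$ collect $(-\xi)^{-d}$ and the factors of $\mu$ from these blocks. The determinants come from $b=1+jk$. We have shown that

$$C_1(y)={\rm PE}[i_{KK}^{(0)}]\,H_kH_{-k},\qquad C_{x_1}(y)={\rm PE}[i_{KK}^{(0)}+i_1^{(0)}]\;[\xi^0]\,H'_kH'_{-k}.\tag{4.4}$$

Next we combine all flux sectors with given $(n,\tilde n)$ into one integral. For the moment let $q$ be independent of the $x_a$. If $\Psi$ is a symmetric Laurent polynomial, then $\int_{U(n)}dU\,\Psi\,{\rm PE}[pP\bar P]$ is rational in $p$. We claim that its value at $p=1/q$ is

$$(-1)^n\sum_{\sum jN_j=n}q^{\frac12(n^2+\sum n_c^2)}\int\prod_jdU_j\;\Psi\;{\rm PE}\Big[\sum_{j,j'}(\delta_{jj'}-\gamma_{jj'})P_j\bar P_{j'}\Big].\tag{4.5}$$

Here each eigenvalue $s$ of $U_j$ enters $\Psi$ as a string $sq^{(j-1)/2},\dots,sq^{-(j-1)/2}$ of length $j$. This is a version of the string expansion of nested contour integrals [18], and we give a direct proof.

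It suffices to take $\Psi=\prod_iu(s_i)$, since these span. On Laurent polynomials let $Ts^m=p^ms^m$, let $\Pi_+$ and $\Pi_-$ project onto $m\ge0$ and $m<0$, and put ${\cal M}=yT^{1/2}uT^{1/2}$. At order $y^n$ with $n\ge1$, a product of the operators $\cal M$ and $\Pi_\pm$ is a banded matrix. Each of its diagonals is proportional to $p^{nm}$ for $m\gg0$ and for $m\ll0$. Define its trace by summing the two geometric tails as rational functions of $p^{1/2}$.

This summation is invariant under shifts of $m$. The trace is therefore cyclic, and ${\rm Det}=\exp{\rm Tr}\log$ is multiplicative. For ${\cal M}^n$ the two tails cancel, so ${\rm Det}(1+{\cal M})=1$. Multiplying by $(1+{\cal M})^{-1}$ gives

$${\rm Det}(1+{\cal M}\Pi_+)={\rm Det}\Big(1+\sum_{j\ge1}(-{\cal M})^j\Pi_-\Big).$$

The left side is an ordinary Fredholm determinant for $|p|<1$, with kernel $yu(s)/(1-ps/s')$. By Cauchy's determinant formula, its $y^n$ coefficient is $p^{n(n-1)/2}$ times our integral.

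The right side is an ordinary Fredholm determinant for $|q|<1$. We have ${\cal M}^j=y^jT^{j/2}u_jT^{j/2}$, where $u_j$ is the product of $u$ over a string. Its kernel on pairs $(j,s)$ is thus

$$(-y)^ju_j(s)\,\frac{q^{(j+j')/2}s'/s}{1-q^{(j+j')/2}s'/s}.$$

Cauchy's formula gives the integrand of (4.5), times $(-1)^nq^n$ and a factor $q^{\min(j,j')}$ for each unordered pair of strings. Together with $q^{n(n-1)/2}$ this proves (4.5).

We apply (4.5) at both nodes of

$$Z_{n,\tilde n}=\int_{U(n)\times U(\tilde n)}dU\,dV\Big(\frac{\det V}{\det U}\Big)^\kappa\,{\rm PE}\big[p(P_1\bar P_1+P_2\bar P_2)+(1-p)R^*\big],\tag{4.6}$$

$$R^*=(x_1+x_2)P_1\bar P_2+(x_3+x_4)P_2\bar P_1.$$

We also define $Z^I$ by adding $x_I\bar P_1$ to $R^*$, and $Z^{IJ}$ by adding $x_I\bar P_1+x_JP_2$. In each case let

$$\hat Z=(-q^{1/2})^{\dim R-n^2-\tilde n^2}\,Z\big|_{p=1/q},$$

where $\dim R$ is the number of monomials in $R^*$.

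With $[j]=q^{(j-1)/2}+\dots+q^{-(j-1)/2}$ we have

$$(1-q^{-1})[j][j']=\Gamma(q)-q^{-1}\Gamma(q^{-1}),$$

where $\Gamma=\gamma_{jj'}/(1-q)$ is a sum of $\min(j,j')$ monomials. Apply $1-M=-M(1-M^{-1})$ to the factors coming from the second term. This produces the terms $\gamma_{jj'}f^\pm$ of (4.2). It also leaves a factor $q^{-\min(j,j')-2jj'}(x_1x_2x_3x_4/q)^{\min(j,j')}$ for each pair of strings at different nodes.

Up to a monomial, the integrand is now a power series in $x_a,x_I,x_J,q^{1/2}$, so we may restore $q=x_1x_2x_3x_4$. The leftover factors multiply to $q^{-\sum n_c\tilde n_c-2n\tilde n}$. With the prefactors of (4.5) and of $\hat Z$ they give the zero point energy in (4.2).

Finally set $x_I=q^{1/2}z$ and $x_J=q^{1/2}w$. A string at node 1 acquires the factor

$$\frac{1-q^{-j/2}z/s}{1-q^{j/2}z/s}=-q^{-j/2}\,\frac zs\;\frac{1-q^{j/2}s/z}{1-q^{j/2}z/s},$$

and a string at node 2 acquires the same factor with $z/s$ replaced by $ws$. This reproduces (4.3). Hence

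$$H_\kappa=\sum_ny^n\hat Z_{n,n},\qquad H'_\kappa=\sum_{n,\tilde n}(-1)^{n+\tilde n}y^{\frac{n+\tilde n}2}\hat Z^{IJ}_{n,\tilde n}.\tag{4.7}$$

## 5. Kaluza-Klein Modes and M5 Branes

Consider vector spaces $E_1,E_2$ of dimensions $n,\tilde n$, and the space $R$ of maps

$$A_1,A_2:E_1\to E_2,\qquad B_3,B_4:E_2\to E_1,\qquad I:C\to E_1,\qquad J:E_2\to C.$$

We omit $J$ for $Z^I$, and both $I$ and $J$ for $Z$. These are the conifold quivers familiar from the counting of D0 branes bound to a D6 brane [19] or to a D4 brane [20]. The coordinates on $R$ have character $R^*$.

Let ${\cal G}=GL(E_1)\times GL(E_2)$ and $L=(\det E_2/\det E_1)^\kappa$. Then (4.6) is the equivariant Euler characteristic

$$\chi_p=\chi(\Lambda_{-p}\Omega\otimes L),\qquad\Lambda_{-p}=\sum_i(-p)^i\Lambda^i,$$

of the quotient stack $[R/{\cal G}]$, whose cotangent complex is $\Omega=(R^*\to{\rm Lie}({\cal G})^*)$. All coordinates have positive degree. Each coefficient of $p$ is therefore a well defined series, here and on the open subsets and strata used below.

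A subrepresentation is a pair of subspaces $S=(S_1,S_2)$ preserved by the $A$'s and $B$'s. Put $\theta(S)=\kappa(\dim S_2-\dim S_1)$. By King's criterion [21], a point is semistable for $L$ when

$$\theta(S)\ge0\ \ \text{if}\ JS_2=0,\qquad\qquad\theta(E/S)\le0\ \ \text{if}\ {\rm im}\,I\subset S_1.\tag{5.1}$$

When $I$ is present, we call a point stable if in addition the second inequality is strict for $S\ne E$. This is stability for a small generic perturbation of $\theta$. The group $\cal G$ acts freely on stable points, with smooth quotient $M_{n,\tilde n}$.

We compare the stack with $M$ using an argument of Teleman [22]. A Harder-Narasimhan stratum is smooth, of the form ${\cal G}\times_{\cal P}R^+$ with $\cal P$ parabolic. A one-parameter subgroup contracts $R^+$ onto the split representations. Let $\cal N$ be the normal bundle, of rank $c$. Removing the stratum changes $\chi_p$ by the Euler characteristic of local cohomology, which inserts $(-1)^c\det{\cal N}\otimes{\rm Sym}\,{\cal N}$. Since $(-1)^c\det{\cal N}\otimes\Lambda_{-p}{\cal N}^*=p^c\Lambda_{-1/p}{\cal N}$, the change is

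$$p^c\,\chi\big([R^+/{\cal P}],\ \Lambda_{-p}\Omega_{[R^+/{\cal P}]}\otimes\Lambda_{-1/p}{\cal N}\otimes{\rm Sym}\,{\cal N}\otimes L\big).$$

Under the one-parameter subgroup, $\cal N$ has negative weights, while the functions on $R^+$ and ${\rm Lie}({\cal P})^*$ have nonpositive weights. Only total weight zero contributes. The change therefore vanishes if $L$ has negative weight. If $L$ has weight zero, it is $p^c$ times $\chi_p$ of the stack of split representations.

The strata violating (5.1) have $L$ of negative weight, so they can be dropped. A semistable point has a unique smallest $S\supset{\rm im}\,I$ with $\theta(E/S)=0$, because such subrepresentations are closed under intersection. This $S$ is stable, and $E/S$ is a semistable representation of some dimension $(j,j)$ without $I$ and $J$. On the corresponding stratum $L$ has weight zero. The codimension counts the components of $I,A,B$ leaving $S$, minus $\dim{\cal G}/{\cal P}$, and equals $j(1+n+\tilde n-2j)$. For $\bullet=I$ with $n=\tilde n$, and for $\bullet=IJ$, we obtain

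$$Z^\bullet_{n,\tilde n}=\sum_{j\ge0}p^{\,j(1+n+\tilde n-2j)}\,\chi_p(M^\bullet_{n-j,\tilde n-j})\,Z_{j,j}.\tag{5.2}$$

This is an identity of rational functions of $p$, so we may set $p=1/q$. Let $\hat\chi(M)=(-q^{1/2})^{\dim M}\chi_{1/q}(M)$. The integral over the overall phase gives $Z^I_{n,n}=Z_{n,n}$. Using (4.7), the two cases of (5.2) become

$$\frac{H_\kappa(q^{1/2}y)}{H_\kappa(q^{-1/2}y)}=\sum_n(-y)^n\hat\chi(M^I_{n,n}),\qquad\frac{H'_\kappa}{H_\kappa}=\sum_{n,\tilde n}(-1)^{n+\tilde n}y^{\frac{n+\tilde n}2}\hat\chi(M^{IJ}_{n,\tilde n}).\tag{5.3}$$

The superpotential

$$W={\rm tr}(A_1B_3A_2B_4-A_1B_4A_2B_3)+JA_1I$$

has weight $q$, since $x_1x_Ix_J=q$. Moreover,

$$(-q^{1/2})^{\dim M}\Lambda_{-1/q}\Omega=q^{-\dim M/2}\det\Omega\otimes\Lambda_{-q}\Omega^*,$$

and the last factor is the class of the Koszul complex of $dW$. So $\hat\chi(M)$ is the Euler characteristic of $\hat{\cal O}^{vir}\otimes L$ on the critical locus of $W$, where $\hat{\cal O}^{vir}$ is the symmetrized virtual structure sheaf [23].

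By virtual localization [23, 24], a reduced isolated torus fixed point of this locus contributes $\prod_t(-q^{1/2})(1-t/q)/(1-t)$. The product is over the cotangent weights $t$ of $M$, and pairs $\{t,q/t\}$ cancel from it. The fixed points below are monomial ideals, which are reduced and isolated [24].

We use two known results. The first is Nekrasov's formula, proved by Okounkov [23]. For coordinate weights with $t_1t_2t_3=q$, it states that

$$\sum_n(-y)^n\chi({\rm Hilb}^nC^3,\hat{\cal O}^{vir})={\rm PE}\Big[\phi_3(t_1,t_2,t_3)\Big(\frac{q^{1/2}y}{1-q^{1/2}y}-\frac{q^{-1/2}y}{1-q^{-1/2}y}\Big)\Big].\tag{5.4}$$

The second is the $(q,t)$ Nekrasov-Okounkov formula [25]. For arbitrary $q,t_1,t_2$, it states that

$$\sum_n(qy)^n\chi({\rm Hilb}^nC^2,\Lambda_{-1/q}\Omega)={\rm PE}\Big[\phi_2(t_1,t_2)\frac y{1-y}\Big].\tag{5.5}$$

To find the critical loci, first take $\kappa<0$ and $n=\tilde n$. We claim that $B(\lambda)=B_3+\lambda B_4$ is invertible for some $\lambda$. The critical equations include

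$$B(\lambda)A_aB_4-B_4A_aB(\lambda)=-\delta_{a,2}\,IJ.\tag{5.6}$$

If the claim fails, $B(\lambda)$ has nonzero polynomial right and left null vectors $v(\lambda)$ and $\tilde v(\lambda)$. Then (5.6) gives $(\tilde vI)(Jv)=0$. So either $Jv=0$ for all $v$, or $\tilde vI=0$ for all $\tilde v$.

In the first case $A_aB_4v$ is again a null vector. Let $S_2$ be the span of the coefficients of all the $v$, and let $S_1=B_4S_2$. This is a subrepresentation killed by $J$. Since $B_4$ kills the top coefficient of $v$, we have $\dim S_1<\dim S_2$, which contradicts the first condition in (5.1). In the second case the transposed argument contradicts the second condition.

Where $B(\lambda)$ is invertible we gauge it to $1$. Then $W={\rm tr}\,A_1[A_2,B_4]+JA_1I$, and stability says that $I$ is a cyclic vector for the three matrices. Without $J$, the critical locus in this chart is ${\rm Hilb}^nC^3$. These copies of $C^3$ are the complements of the fibers of the resolved conifold $Y\to P^1$. The charts therefore glue to ${\rm Hilb}^nY$.

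The space $Y$ has two fixed points. At a fixed subscheme we can accordingly write $P_2=Q_3+Q_4$ and $P_1=x_3Q_3+x_4Q_4$. In the cotangent character $R^*-P_1\bar P_1-P_2\bar P_2$, the coefficient of $Q_3\bar Q_3$ is $x_1x_3+x_2x_3+x_4/x_3-1$. This is the coefficient for $C^3$ with these three weights, and the same holds with $3\leftrightarrow4$. The cross terms are $(x_1+x_2)(x_3Q_3\bar Q_4+x_4Q_4\bar Q_3)$, which cancel in pairs $\{t,q/t\}$. The weight of $L$ is $x_3^k$ or $x_4^k$ for each unit of length.

The first sum in (5.3) is thus a product of two copies of (5.4). That equation determines $H_{-k}$ from $H_{-k}(0)=1$, and $H_k$ follows by exchanging the nodes. Comparing with (2.11), we find

$$H_{\pm k}={\rm PE}\Big[\sum_{j\ge1}y^j\,i_{KK}^{(\pm jk)}\Big].\tag{5.7}$$

Now include $J$. At a critical point in the same chart, $A_1$ commutes with the other two matrices and kills the cyclic vector, so $A_1=0$. What remains is the ADHM equation $[A_2,B_4]+IJ=0$. On cyclic data it forces $J=0$ and cuts out ${\rm Hilb}^nC^2$ transversally [26]. The critical locus is therefore the Hilbert scheme of the surface $A_1=0$ in $Y$, and the Hessian of $W$ pairs all the normal weights. The two fixed points of this surface have weights $(x_2x_3,x_4/x_3)$ and $(x_2x_4,x_3/x_4)$.

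The term $(n,\tilde n)$ of $H'_\kappa$ is proportional to $\xi^{\kappa(\tilde n-n)}$, so $[\xi^0]$ selects $n=\tilde n$. From (5.3), (5.5) and (2.11),

$$[\xi^0]\,H'_{-k}=H_{-k}\;{\rm PE}\Big[\sum_{j\ge1}y^j\,i_1^{(-jk)}\Big].\tag{5.8}$$

Finally take $\kappa>0$, with $J$ and with arbitrary $n,\tilde n$. Besides (5.6), the critical equations are

$$A_1I=0,\qquad JA_1=0,\qquad A_1B_cA_2=A_2B_cA_1\quad(c=3,4).$$

They imply that the endomorphism $(B_cA_1,A_1B_c)$ of $(E_1,E_2)$ commutes with all $A$'s and $B$'s and annihilates $I$ and $J$. Since $\cal G$ acts freely, $B_cA_1=A_1B_c=0$.

It follows that $(A_1^{-1}({\rm im}\,A_2),\,{\rm im}\,A_2)$ is a subrepresentation containing ${\rm im}\,I$. The map $A_1$ is injective on the quotient, so the quotient has $\theta\ge0$ and vanishes by stability. Hence $A_2$ is onto.

Next, iterate $S_2\mapsto A_1A_2^{-1}(S_2)$ starting from $E_2$. This decreasing sequence stabilizes at some $S_2\subset{\rm im}\,A_1$, which is killed by $B_c$ and $J$. The subrepresentation $(A_2^{-1}(S_2),S_2)$ has $\theta=-k\dim\ker A_2$. By (5.1), $A_2$ is therefore an isomorphism.

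So the critical locus is empty unless $n=\tilde n$. In that case we gauge $A_2$ to $1$, and the ADHM argument above identifies it with ${\rm Hilb}^nC^2$. The weights are $(x_2x_3,x_2x_4)$, and $L=x_2^{kn}$. Thus

$$H'_k=H_k\;{\rm PE}\Big[\sum_{j\ge1}y^j\,i_1^{(jk)}\Big],\tag{5.9}$$

which does not depend on $\xi$. Inserting (5.7)–(5.9) in (4.4) gives

$$C_1(y)={\rm PE}\Big[\sum_{j\in Z}y^{|j|}i_{KK}^{(jk)}\Big],\qquad C_{x_1}(y)={\rm PE}\Big[\sum_{j\in Z}y^{|j|}\big(i_{KK}^{(jk)}+i_1^{(jk)}\big)\Big].\tag{5.10}$$

To set $y=1$, multiply by $\prod_{b\ne b_0}D_b(y^{|j|}/r)$, which is nonzero there. The left sides then converge at $y=1$ by (3.1). On the right, the only $y$-dependent monomials of nonpositive degree are $y/x_1$ for $k=1$ and $y^{2/k}x_{3,4}/x_1$ for $k=1,2$. Their factors are cancelled by $D_0$ and $D_{-1}$, so the right sides converge too. This proves (3.10) and completes the proof of the theorem.

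## 6. Discussion

We have shown that, as far as the index can detect, the KK towers of [2] are the large $N$ spectrum of the M2 brane theories, and we have found where this description stops. In flat space the leading part of $\sum_ax_a^N{\cal F}_a$ is

$$-\sum_a\frac{x_a^{N+1}}{\prod_{a'\ne a}(1-x_{a'}/x_a)}=-s_{(N+1)}(x_1,\dots,x_4).$$

This subtracts exactly the contribution of the chiral primaries of rank $N+1$. The truncation of the tower is thus the first term of the M5 brane index, and that index accounts for every further correction through degree $2N+5$. At the $R^8/Z_2$ singularity the first correction, in degree $2N+2$, is minus the character of ${\rm Sym}^{N+1}({\bf 10})\oplus{\rm Sym}^{N-1}({\bf 10})$ of $SU(4)$.

The shift by 6 observed in [8] follows from (3.9). Dividing out five poles raises the degree by 10, and the product $q$ of the five values of $r$ lowers it by 4.

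The new terms can be compared with the series for $N=1,2,3$ in section 2 of [8], where all $x_a$ are equal. For $k=1$, the single brane formula there exceeds the index in degree $2N+6$ by $5769-49$, $15518-2076$ and $70079-40764$. These equal the values $5720$, $13442$ and $29315$ of $\binom{N+14}9+\binom{N+12}9$ given by (2.7). For $k=2$, the KK index exceeds it in degree $2N+2$ by $75-19$, $450-220$ and $2365-1595$. These equal the values $56$, $230$ and $770$ of $\binom{N+10}9+\binom{N+8}9$ given by (2.8).

In (5.8) and (5.9) the M5 brane appears through instantons at three fixed points, one for one sign of the flux and two for the other. This agrees with the description by D4 branes on $CP^2$ proposed in [13]. The full contributions of several M5 branes would require an analog of (3.1) at the later poles, together with framings of higher rank, and we have not derived them. We have also not treated unequal ranks of the two gauge groups, or the six dimensional theories of [2].

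## References

[1] J. Maldacena, hep-th/9711200.

[2] O. Aharony, Y. Oz and Z. Yin, "M theory on $AdS_p\times S^{11-p}$ and superconformal field theories," hep-th/9803051.

[3] O. Aharony, O. Bergman, D. Jafferis and J. Maldacena, arXiv:0806.1218.

[4] S. Kim, "The complete superconformal index for N=6 Chern-Simons theory," arXiv:0903.4172.

[5] J. Bhattacharya, S. Bhattacharyya, S. Minwalla and S. Raju, arXiv:0801.1435.

[6] J. Bhattacharya and S. Minwalla, arXiv:0806.3251.

[7] J. McGreevy, L. Susskind and N. Toumbas, hep-th/0003075; S. Bhattacharyya and S. Minwalla, hep-th/0702069.

[8] R. Arai, S. Fujiwara, Y. Imamura, T. Mori and D. Yokoyama, "Finite-$N$ corrections to the M-brane indices," arXiv:2007.05213.

[9] Y. Imamura, arXiv:2205.14615; M. Beccaria and A. Tseytlin, arXiv:2312.01917.

[10] D. Gaiotto and J. H. Lee, "The giant graviton expansion," arXiv:2109.02545.

[11] H. Hayashi, T. Nosaka and T. Okazaki, "M2-M5 giant graviton expansions," arXiv:2409.13239.

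[12] H.-Y. Chen, N. Dorey, S. Moriyama, R. Mouland and C. Sanli, "An M2/M5 duality from the giant graviton expansion," arXiv:2601.17114.

[13] T. Okazaki, "The 6d (2,0) index from M2-branes," arXiv:2612.01663.

[14] M. Bullimore and R. Mouland, arXiv:2612.04211 and arXiv:2612.04212; J. Choi, M. Kim, J. Lee and P. L. Roehl, arXiv:2612.41172; "The 6d (1,0) indices of M5-branes," arXiv:2612.44047.

[15] S. Komatsu, E. Lee and C. Patel, "Matrix theory from holography," arXiv:2609.13386.

[16] S. Murthy, arXiv:2202.06897; J. T. Liu and N. J. Rajappa, arXiv:2212.05408.

[17] A. Skowroński and J. Weyman, "The algebras of semi-invariants of quivers," Transform. Groups 5 (2000) 361.

[18] A. Borodin and I. Corwin, "Macdonald processes," arXiv:1111.4408, section 3.2.

[19] B. Szendrői, arXiv:0705.3419; K. Nagao and H. Nakajima, arXiv:0809.2992.

[20] H. Nakajima and K. Yoshioka, arXiv:0802.3120; T. Nishinaka, S. Yamaguchi and Y. Yoshida, arXiv:1304.6724.

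[21] A. King, "Moduli of representations of finite dimensional algebras," Quart. J. Math. 45 (1994) 515.

[22] C. Teleman, "The quantization conjecture revisited," Ann. Math. 152 (2000) 1.

[23] A. Okounkov, "Lectures on K-theoretic computations in enumerative geometry," arXiv:1512.07363, section 3.

[24] F. Qu, "Virtual pullbacks in K-theory," Ann. Inst. Fourier 68 (2018) 1609; D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, math/0312059.

[25] E. Rains and S. O. Warnaar, "A Nekrasov-Okounkov formula for Macdonald polynomials," arXiv:1606.04613; E. Carlsson, N. Nekrasov and A. Okounkov, arXiv:1308.2465.

[26] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, AMS, 1999.
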